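\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\mathbf{e}}

\title{Mixed Castles and Toric Mutations of Brane Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cluster variables produced by $\tau$-mutation sequences on the del Pezzo $3$ quiver are weighted sums over perfect matchings of Aztec castles. This interpretation has been extended to most toric mutation sequences on that quiver and to some other brane tilings. We prove a formula for every toric mutation sequence on every consistent brane tiling, with principal coefficients. To each cluster variable we attach a finite subgraph with a rank at each vertex, called a \textit{mixed castle}. The variable is a sum over the dimer covers that meet each vertex as often as its rank, with multiplicities defined by an explicit determinant. When the toric diagram has at most six sides, each multiplicity is zero or a power of two and can be read off from the paths and cycles of the cover. This includes all four toric phases of dP$3$ and the self-intersecting contours left open by Lai and Musiker.
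\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The generators of a cluster algebra are obtained from an initial seed by repeated mutation \cite{FZ1}. Each is a Laurent polynomial with positive coefficients \cite{FZ1,LS}, and one would like to know what these coefficients count.

A rich source of examples comes from string theory, where the quiver gauge theories of toric Calabi--Yau threefolds are encoded by periodic bipartite graphs called brane tilings \cite{FHKVW}. For the del Pezzo $3$ (dP$3$) tiling, Leoni, Musiker, Neel and Turner \cite{LMNT} expressed the variables produced by $\tau$-mutation sequences through perfect matchings of subgraphs called Aztec castles. They asked for interpretations of all toric mutation sequences, of the other toric phases, and of other brane tilings \cite[Problems 5.3 and 5.5]{LMNT}. We provide one in all of these cases by letting the rank of the dimer model vary from vertex to vertex.

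\subsection{Quivers and Brane Tilings}

A \textbf{brane tiling} $\T$ is a doubly periodic bipartite graph in the plane whose faces are discs and whose vertices have degree at least three. Walking counterclockwise around a face $f$, let $\partial^+f$ be the set of edges traversed from white to black, and let $\partial^-f$ be the set of the other edges. The unfolded quiver $\tilde Q$ has a vertex for each face and an arrow $g\to f$ for each edge in $\partial^+f\cap\partial^-g$. Its quotient by the translations is the quiver $Q$ on the torus. In either quiver we put $B_{gf}=\#(g\to f)-\#(f\to g)$.

A \textbf{zig-zag path} turns maximally right at white vertices and maximally left at black ones. We call $\T$ \textbf{consistent} if
\begin{itemize}
\item every zig-zag path is simple and infinite, and so has an asymptotic direction;
\item the zig-zag paths through each vertex have distinct directions, and they occur around the vertex in the cyclic order of these directions.
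\end{itemize}
This is Gulotta's proper ordering \cite{Gu}, which is equivalent to the other standard notions of consistency \cite{IU}. We number the directions $1,\dots,n$ counterclockwise. They correspond to the sides of the toric diagram, so $n=6$ for dP$3$.

Redraw each zig-zag path through the midpoints of its edges, with its white vertices on one side and its black vertices on the other. The resulting curves cut the plane into regions, one for each vertex and one for each face. We give the regions \textbf{labels} $\lambda\in\Z^n$, up to a common constant, by adding the unit vector $\e_i$ whenever we cross a curve of direction $i$ from its white side to its black side. This is a version of the discrete Abel map of \cite{Fo}.

\subsection{Toric Mutation Sequences}

A seed assigns to each vertex $f$ of the quiver a cluster variable $x_f$ and a coefficient $y_f$ in a tropical semifield $\PP$, as in \cite{FZ4}. Put $\hat y_f=y_f\prod_g x_g^{B_{gf}}$ and $[a]_+=\max(a,0)$. Mutation at $f$ replaces $x_f$ by the variable $x_{f'}$ given by
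\begin{equation}\label{eq:exchange}
x_fx_{f'}=\frac{1+\hat y_f}{1\oplus y_f}\prod_g x_g^{[-B_{gf}]_+}.
\end{equation}
By \cite[Proposition 3.9]{FZ4}, the mutated seed has
\begin{equation}\label{eq:yhat}
\hat y'_{f'}=\hat y_f^{-1},\qquad
\hat y'_g=\hat y_g\,\hat y_f^{[B_{fg}]_+}(1+\hat y_f)^{-B_{fg}}\quad(g\ne f).
\end{equation}
The coefficients are \textbf{principal} if the initial $y_f$ freely generate $\PP$.

A mutation of $Q$ is \textbf{toric} if it occurs at a vertex that has two incoming and two outgoing arrows and lies on no loop or $2$-cycle. Such a vertex is a quadrilateral face. The mutation is realized by a square move at all lifts of this face, followed by contraction of bivalent vertices (Section \ref{sec:moves}). The new face receives the label
\[
\lambda(f')=\tfrac12\sum_{g\text{ adjacent to }f}\lambda(g)-\lambda(f).
\]
Thus every cluster variable produced by a sequence of toric mutations has an easily computed label $d\in\Z^n$, namely the label of any lift of its face.

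\subsection{Aztec Castles and Earlier Work}

Give the edge between faces $f$ and $g$ the weight $1/(x_fx_g)$. The main theorem of \cite{LMNT}, which extends work of Zhang \cite{Zh}, writes each variable from a $\tau$-mutation sequence as a \textbf{covering monomial} times the total weight of the perfect matchings of an Aztec castle.

Lai and Musiker \cite{LM1} indexed all toric cluster variables of dP$3$ by $\Z^3$, found a product formula for them, and attached a six-sided contour to each. They proved the perfect matching formula whenever the contour does not intersect itself. Under the same restriction, the other toric phases are treated in \cite{LM2} and principal coefficients in \cite{CMN}. For the remaining contours, Jenne, Lai and Musiker have proposed double dimer configurations with tripartite connectivity and have reported progress in lectures \cite{Mu}. The idea of using double dimers here is theirs. We know of no complete proof in the literature.

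For other tilings, perfect matching formulas are known for the octahedron recurrence \cite{Sp}, for Gale--Robinson sequences \cite{BPW,CM}, and for dP$2$ \cite{GLVY}. Eager and Franco \cite{EF} proposed a general approach through pyramid partitions. Recently Berggren, Borodin and George \cite{BBG} used the discrete Abel map to construct analogues of Aztec diamonds, with simple zig-zag boundary, for arbitrary toric diagrams, and computed their inverse Kasteleyn matrices. Dimer models with varying ranks were introduced by Kenyon and Ovenhouse \cite{KO}, and double and triple dimers describe twists of certain Grassmannian cluster variables \cite{EMW}.

\subsection{Main Results}

In Section \ref{sec:castles} we use the signs of the vectors $d-\lambda(f)$ to assign a rank to every vertex and edge of $\T$. Those of positive rank form the \textbf{mixed castle} $\C_d$, which comes with a covering monomial $m(\C_d)$. A \textbf{mixed dimer cover} $M$ is a multiset of its edges that meets each vertex as often as its rank. It has a weight $x(M)$, a height $y(M)$, and a multiplicity $t(M)\in\Z_{\ge0}$.

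\begin{theorem}[Main Theorem]\label{thm:main}
Let $\T$ be a consistent brane tiling whose toric diagram has $n$ sides. Let $z$ be a cluster variable, with principal coefficients, produced by any toric mutation sequence, and let $d$ be its label. Then $\C_d$ is finite, its ranks are at most $n/2-1$, and
\begin{equation}\label{eq:main}
z=m(\C_d)\sum_M t(M)\,x(M)\,y(M),
\end{equation}
where $M$ runs over the mixed dimer covers of $\C_d$.
\end{theorem}

The multiplicity $t(M)$ is defined as the absolute value of a coefficient in a determinant. For small $n$ it has a direct description. When $n=6$, each edge of $\C_d$ joining a vertex of rank one to a vertex of rank two has one of three colors (Section \ref{sec:hex}).

\begin{theorem}\label{thm:hex}
If $n\le5$, the mixed dimer covers are the perfect matchings of $\C_d$, and all have $t(M)=1$. If $n=6$, then $M$ is a disjoint union of single edges, doubled edges, cycles, and paths of length at least two. In this case $t(M)=0$ if the two end edges of one of these paths have the same color. Otherwise $t(M)=2^{\#\text{cycles of }M}$.
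\end{theorem}

Theorem \ref{thm:hex} applies to all toric cluster variables of dP$3$, starting from any of the four toric phases, and to every consistent tiling whose toric diagram is a reflexive polygon. A similar rule holds for $n=7$ (Remark \ref{rem:seven}). For ranks three and higher, which require $n\ge8$, Theorem \ref{thm:main} still holds, but we have no subtraction-free rule for $t(M)$.

Our strategy follows Speyer's urban renewal proof in \cite{Sp}. Section \ref{sec:castles} defines mixed castles. Section \ref{sec:local} proves a weight relation and a covering monomial relation for local moves, and Section \ref{sec:proof} deduces the Main Theorem. Section \ref{sec:hex} proves Theorem \ref{thm:hex} and gives a dP$3$ example. Section \ref{sec:questions} lists open problems.

\section{Mixed Castles}\label{sec:castles}

\subsection{Labeled Tilings and Their Moves}\label{sec:moves}

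We will mutate one face of the plane at a time, so we need tilings that are not periodic.

\begin{definition}
A \textbf{labeled tiling} is a locally finite bipartite graph $G$, with all degrees at least two, that divides the plane into bounded discs. Its vertices and faces carry labels in $\Z^n$ satisfying the following condition. For each vertex $v$ there is a set $I(v)\subseteq\{1,\dots,n\}$ such that the faces at $v$, in counterclockwise order, have labels $\lambda(v)+\e_i$ if $v$ is white and $\lambda(v)-\e_i$ if $v$ is black. Here $i$ runs once through $I(v)$ in cyclic order.
\end{definition}

A consistent brane tiling is a labeled tiling. In any labeled tiling, all face labels have the same coordinate sum. The labels of the white and black ends of an edge are the entrywise minimum and maximum of the labels of its two faces. We use two moves.

\smallskip
\noindent\textbf{Contraction.} Let $v$ be bivalent, with $I(v)=\{i,j\}$. Its two neighbors have the same label, and their index sets lie in the two opposite closed arcs from $i$ to $j$. So deleting $v$ and merging its neighbors gives a labeled tiling, with the same matrix $B$. We also allow the reverse operation.

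\smallskip
\noindent\textbf{Square move.} Let $f$ be a quadrilateral face with no bivalent vertex. Using reverse contractions, make its vertices trivalent, with their third edges, the \textbf{legs}, ending at four bivalent vertices. The cyclic order condition at the two white corners shows that the indices of the four corners of $f$ are distinct, and that the white ones interlace the black ones. We abbreviate these indices as $1,2,3,4$ in cyclic order, although they need not be consecutive, so that $\lambda(f)=S+\e_1+\e_3$ for some $S\in\Z^n$.

Write $kl$ for the local face with label $S+\e_k+\e_l$. Write $w_k$ and $b_k$ for the local white and black vertices with labels $S+\e_k$ and $S+\e_1+\e_2+\e_3+\e_4-\e_k$, taking subscripts modulo $4$. Then:
\begin{itemize}
\item $f=13$ is surrounded by the \textbf{side faces} $12$, $23$, $34$, $14$;
\item the vertices of $f$ are the \textbf{inner vertices} $w_1,b_2,w_3,b_4$;
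\item the legs are the edges $w_kb_{k+2}$, and their bivalent ends are the \textbf{outer vertices} $b_3,w_4,b_1,w_2$.
\end{itemize}
The square move deletes the inner vertices and joins the outer ones in a $4$-cycle, which bounds a new face $f'=24$. The result is a labeled tiling. For instance, the faces $12,24,14$ at $b_3$ have indices $4,1,2$, and they take the positions held at $w_1$ by $12,13,14$, with indices $2,3,4$. The matrix $B$ changes by mutation at $f$.

\subsection{Signs and Ranks}

Fix $d\in\Z^n$ with the same coordinate sum as the face labels. For a vertex, edge or face $X$, put
\begin{align*}
P(X)&=\{i: d_i>\lambda_i(g)\text{ for some closed face }g\supseteq X\},\\
N(X)&=\{i: d_i<\lambda_i(g)\text{ for some closed face }g\supseteq X\}.
\end{align*}
These sets are disjoint, because labels of faces at a common vertex differ by at most one in each entry. The \textbf{sign vector} of $X$ is $+$ on $P(X)$, $-$ on $N(X)$, and $0$ elsewhere. It contains both signs unless $X$ is a face with label $d$. Read it cyclically, ignoring zeros, and call its maximal runs of equal signs \textbf{blocks}.

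\begin{definition}
The \textbf{rank} $r(X)$ is the number of positive blocks minus one. For a vertex or edge, $E(X)\cong\Z^{r(X)}$ is the lattice of formal integer combinations of the positive blocks with coefficient sum zero. The \textbf{mixed castle} $\C_d$ is the subgraph of $G$ formed by the vertices and edges of positive rank.
\end{definition}

Clearly $r(X)\le n/2-1$. Rank $-1$ occurs only for faces with label $d$. For an edge $e=wb$ with $w$ white, the description of $\lambda(w)$ and $\lambda(b)$ as a minimum and a maximum gives
\begin{equation}\label{eq:incl}
P(w)=P(e)\subseteq P(b),\qquad N(b)=N(e)\subseteq N(w).
\end{equation}
Sending each positive block to the block that contains it therefore defines a surjection $E(w)\to E(e)$ and a split injection $E(e)\to E(b)$. We call the composite
\[
\phi_e\colon E(w)\longrightarrow E(b).
\]

\begin{remark}\label{rem:dual}
Let $\alpha\in\Z^{P(X)}$ and $\beta\in\Z^{N(X)}$ have sum zero. The linking number $\sum_{i<j}\alpha_i\beta_j$ depends only on their sums over blocks. It identifies the dual of $E(X)$ with the analogous lattice on the negative blocks. Hence exchanging the two colors, while negating $d$ and all labels, preserves ranks and transposes every $\phi_e$.
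\end{remark}

\subsection{Weights, Covering Monomials and Heights}

Given scalars $K_e$, form the operator
\[
\K=\sum_e K_e\phi_e\colon\ \bigoplus_{w}E(w)\longrightarrow\bigoplus_{b}E(b).
\]
Call $(G,d)$ \textbf{balanced} if only finitely many vertices, edges and faces have nonzero rank and $\sum_w r(w)=\sum_b r(b)$. Assume this for the rest of the subsection.

A \textbf{mixed dimer cover} is a function $M$ from the edges of $\C_d$ to $\Z_{\ge0}$ with $\sum_{e\ni v}M(e)=r(v)$ at every vertex. Treating the $K_e$ as indeterminates and using $\Z$-bases of the lattices, we have
\begin{equation}\label{eq:expand}
\det\K=\sum_M D(M)\prod_eK_e^{M(e)}
\end{equation}
with integers $D(M)$, defined up to a common sign. The \textbf{multiplicity} of $M$ is $t(M)=|D(M)|$. Up to sign it is the trace of $M$ in the sense of \cite{KO}. The \textbf{weight} of $M$ is $x(M)=\prod_e(x_fx_g)^{-M(e)}$, where $f$ and $g$ are the faces along $e$.

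For a face $f$, let $\rho(f)$ be the matrix rank of $\sum_{e\in\partial f}K_e\phi_e$, again with indeterminate $K_e$. The \textbf{covering monomial} is
\[
m(\C_d)=\prod_f x_f^{c(f)},\qquad c(f)=\rho(f)-r(f).
\]
When all ranks are at most one, $\rho(f)$ is the largest number of disjoint edges of $\C_d$ on $\partial f$. See also Remark \ref{rem:quad}.

The difference of two mixed dimer covers, oriented from white to black, is a finite cycle in the plane. So there is a unique finitely supported integer function $h$ on faces with
\begin{equation}\label{eq:height}
M-M_0=\sum_f h(f)\,(\partial^-f-\partial^+f).
\end{equation}
Call $M_0$ \textbf{minimal} if $t(M_0)\neq0$ and $h\ge0$ for every $M$ with $t(M)\ne0$. There is at most one minimal cover, and its existence is part of Theorem \ref{thm:main}. The \textbf{height} of $M$ is $y(M)=\prod_fy_f^{h(f)}$, with $h$ measured from the minimal cover. In Theorem \ref{thm:main}, $x_f$ and $y_f$ are those of the image of $f$ in the torus.

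\section{Castles Under Local Moves}\label{sec:local}

\subsection{Kasteleyn Weights}

Let the faces of $G$ carry a seed. Write $a\doteq a'$ if $a=\pm pa'$ for some $p\in\PP$. A \textbf{Kasteleyn weighting} is a choice of $K_e\doteq1/(x_fx_g)$ for each edge such that every face $f$ with $2k$ sides satisfies
\begin{equation}\label{eq:kast}
\prod_{e\in\partial^-f}K_e\Big/\prod_{e\in\partial^+f}K_e=(-1)^{k+1}\hat y_f.
\end{equation}
If $K_e=\nu_e/(x_fx_g)$, this says that the alternating product of the $\nu_e\in\pm\PP$ around $f$ is $(-1)^{k+1}y_f$. Since the plane is contractible, a Kasteleyn weighting exists, and it is unique up to multiplying all weights at each vertex by an element of $\pm\PP$. For balanced $(G,d)$, the quantity
\[
Z(G,d)=m(\C_d)\det\K
\]
is therefore well defined up to $\doteq$.

\begin{proposition}\label{prop:inv}
Let $G'$ be obtained from $G$ by a contraction, or by a square move together with the corresponding mutation of the seed. Then $(G,d)$ is balanced if and only if $(G',d)$ is, and in that case $Z(G,d)\doteq Z(G',d)$.
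\end{proposition}

We mark objects belonging to $G'$ with a prime. Each move changes finitely many ranks, and each elimination below removes equally many rows and columns. This will give the claim about balance, so we concentrate on $Z$.

\subsection{Contractions}

\begin{lemma}\label{lem:contract}
If the contracted vertex $v$ lies between the faces $f$ and $g$, then
\[
\det\K\doteq(x_fx_g)^{-r(v)}\det\K',\qquad m(\C_d)=(x_fx_g)^{r(v)}m(\C_d').
\]
\end{lemma}

\begin{proof}
By Remark \ref{rem:dual} we may assume that $v$ is white. Let its neighbors $b_1,b_2$ merge to $b$, let $I(v)=\{i,j\}$, and put $u=d-\lambda(b)$. Each $X\in\{v,b_1,b_2,b\}$ has
\[
N(X)=N:=\{k:u_k<0\},\qquad P(X)=\{k:u_k>0\}\cup\{k\in I(X):u_k=0\}.
\]
Identify the positive blocks of $X$ with the set $\pi(X)$ of maximal arcs in the complement of $N$ that meet $P(X)$. Then $\pi(b)=\pi(b_1)\cup\pi(b_2)$.

An arc in $\pi(b_1)\cap\pi(b_2)$ either contains a positive entry of $u$, or meets both $I(b_1)$ and $I(b_2)$ and hence contains $i$ or $j$. In both cases it lies in $\pi(v)$. Thus $\pi(v)=\pi(b_1)\cap\pi(b_2)$. This set is nonempty, so the sequence
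\[
0\longrightarrow E(v)\xrightarrow{\ \alpha\mapsto(\alpha,-\alpha)\ }E(b_1)\oplus E(b_2)\xrightarrow{\ +\ }E(b)\longrightarrow0
\]
is exact.

Rescale at $b_2$ so that $K_{vb_2}=-K_{vb_1}$. The remaining weights then form a Kasteleyn weighting of $G'$. By the exact sequence, $\K$ is block triangular with diagonal blocks $K_{vb_1}\cdot\mathrm{id}_{E(v)}$ and $\K'$. This proves the first formula.

The same argument, applied to the edges of $\partial f$ with indeterminate weights, gives $\rho(f)=\rho'(f)+r(v)$, and likewise for $g$. Any other face contains at most one of $b_1,b_2$. Both $E(b_1)$ and $E(b_2)$ embed in $E(b)$, so $\rho$ is unchanged for such a face. Ranks of faces do not change either, and the second formula follows.
\end{proof}

\subsection{The Lattices Near a Square}

We now consider a square move, in the notation of Section \ref{sec:moves}. Put $\sigma=d-S$. Define a sign vector $\epsilon$ as follows. For $k\in\{1,2,3,4\}$ it is $+$ if $\sigma_k\ge1$ and $-$ if $\sigma_k\le0$. At every other index it is the sign of $\sigma$. Thus $\epsilon$ combines the signs of the four side faces. Let $V$ be its lattice, defined like $E(X)$, and let $s$ be the rank of $V$.

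Let $X$ be $f$, $f'$, or a local vertex or edge. Its sign vector is obtained from $\epsilon$ by erasing those $k\in\{1,2,3,4\}$ for which
\begin{itemize}
\item $\sigma_k=1$ and $k$ occurs in the name of every face containing $X$, or
\item $\sigma_k=0$ and $k$ occurs in the name of no face containing $X$.
\end{itemize}

If $\sigma_k=1$ and $\{k\}$ is a block of $\epsilon$, let $\xi_k\colon V\to\Z$ be the coefficient of this block. If $\sigma_k=0$ and $\{k\}$ is a block, let $\eta_k\in V$ be the difference of the two neighboring positive blocks. In all other cases put $\xi_k=0$ and $\eta_k=0$. Erasing $k$ replaces $V$ by $\ker\xi_k$ when $\sigma_k=1$, and by $V/\eta_k$ when $\sigma_k=0$. Nonzero $\xi_k$ and $\eta_k$ are primitive.

When $\xi_k$ and $\eta_l$ are nonzero, $\xi_k(\eta_l)\neq0$ exactly when $\{k\}$ and $\{l\}$ are adjacent blocks. The indices $k\pm1$ have nonzero signs and separate $k$ from $k+2$, so
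\[
\xi_k(\eta_{k+2})=0.
\]
The lattices at the local vertices, before or after the move, are therefore as follows.
\begin{equation}\label{eq:table}
\begin{array}{c|cc}
 & E(w_k) & E(b_k)\\ \hline
\text{trivalent} & \ker\xi_k & V/\eta_k\\
\text{bivalent} & \ker\xi_k/\eta_{k+2} & \ker\xi_{k+2}/\eta_k
\end{array}
\end{equation}
All maps $\phi_e$ between them are induced by the identity of $V$. Each outer vertex has one \textbf{external edge}, which leads away from the square. Before and after the move, the lattice of this edge is the one in the bivalent row.

For a leg $\ell$, let $\delta_\ell\in\{0,1\}$ be the amount by which the move raises the rank of its outer end. For $\ell=w_kb_{k+2}$, we have $\delta_\ell=1$ exactly when $k$ is odd and $\xi_k\ne0$, or $k$ is even and $\eta_{k+2}\neq0$.

\subsection{Weight Relation}

Let $\Pi=x_{12}x_{23}x_{34}x_{14}$.

\begin{lemma}\label{lem:weight}
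For a square move,
\[
\det\K\cdot\prod_{\ell}K_\ell^{\delta_\ell}\doteq\Big(\frac{x_{f'}}{x_f\Pi}\Big)^{s}\det\K'.
\]
\end{lemma}

\begin{proof}
We define an auxiliary operator $\mathcal L$ on the graph $G$, with weights $K_e$. Place $V$ at each inner vertex, and place the lattice from $G'$ at every other vertex. The legs and the edges of $f$ act by the maps induced by the identity of $V$. All other edges act as in $G'$. We reduce $\mathcal L$ in two ways.

\emph{Reduction to $\K$.} Suppose that $\eta_4\neq0$. At $w_2$, the vector $\eta_4\in\ker\xi_2$ is killed by the external edge. So $\mathcal L$ sends it to $K_{w_2b_4}\eta_4$ at $b_4$. In suitable bases this is a column with a single nonzero entry. Expanding along it gives the factor $K_{w_2b_4}$ and replaces the lattices at $w_2$ and $b_4$ by their quotients by $\eta_4$. By \eqref{eq:table}, these are their lattices in $G$.

Dually, suppose that $\xi_1\ne0$. At $b_3$, the functional $\xi_1$ on $V/\eta_3$ vanishes on the image of the external edge. So it pulls back to $K_{w_1b_3}\xi_1$ at $w_1$. Expanding along this row gives the factor $K_{w_1b_3}$ and replaces the lattices at $w_1$ and $b_3$ by the kernels of $\xi_1$, which are their lattices in $G$.

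The other two legs are handled in the same way, and the four legs have disjoint ends. Hence $\det\mathcal L=\pm\det\K\cdot\prod_\ell K_\ell^{\delta_\ell}$.

\emph{Reduction to $\K'$.} The block of $\mathcal L$ on the inner vertices is $A\otimes\mathrm{id}_V$, where $A$ is the $2\times2$ matrix of weights on $\partial f$. Call these weights $a_1,\dots,a_4$ in cyclic order, with $a_1,a_3$ on $\partial^-f$. By \eqref{eq:kast} we have $a_1a_3=-\hat y_fa_2a_4$. So \eqref{eq:exchange} gives
\[
\det A=\pm a_2a_4(1+\hat y_f)\doteq\frac{x_{f'}}{x_f\Pi}.
\]
Take the Schur complement of this block. Along each side face $g$, it replaces the path formed by a leg $\ell$, the edge of weight $a_j$, and a leg $\ell'$ by a single edge $e$. This edge acts by $K'_e\phi_e$, where
\[
K'_e=-\frac{K_\ell K_{\ell'}}{a_j}\cdot
\begin{cases}\hat y_f/(1+\hat y_f)&j\text{ odd},\\ 1/(1+\hat y_f)&j\text{ even}.\end{cases}
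\]
Since $K'_e=\pm K_\ell K_{\ell'}a_{j+2}/\det A$, we have $K'_e\doteq1/(x_gx_{f'})$.

The alternating product around $g$ is multiplied by $-\hat y_f/(1+\hat y_f)$ for odd $j$, when $B_{fg}=1$. It is multiplied by $-(1+\hat y_f)$ for even $j$, when $B_{fg}=-1$. The face $g$ loses two sides. Around $f'$ the alternating product is $\hat y_f^{-2}a_1a_3/(a_2a_4)=-\hat y_f^{-1}$. By \eqref{eq:yhat}, the new weights form a Kasteleyn weighting for the mutated seed. Hence the Schur complement is $\K'$, and $\det\mathcal L=\pm(\det A)^s\det\K'$.
\end{proof}

\subsection{Covering Monomial Relation}

\begin{lemma}\label{lem:cover}
For a square move, $c(f)=c'(f')=s$. A side face $g$ with legs $\ell,\ell'$ satisfies $c(g)-c'(g)=s-\delta_\ell-\delta_{\ell'}$. All other exponents are unchanged.
\end{lemma}

\begin{proof}
The remaining faces contain no local vertex, which gives the last claim. For a side face $g$, keep only the terms of $\mathcal L$ that come from $\partial g$, with indeterminate weights. The first reduction above shows that this operator has rank $\rho(g)+\delta_\ell+\delta_{\ell'}$. Eliminating the invertible block of the edge shared with $f$ shows that it has rank $\rho'(g)+s$. Since $r(g)$ is unchanged, the second claim follows.

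It remains to prove $c(f)=s$. The proof for $f'$ is the same with odd and even indices exchanged. If $s=0$, then $\rho(f)=0$. Also $r(f)=0$, because $d=\lambda(f)$ would force $s=1$. So assume $s\ge1$.

Let $J$ consist of the $k\in\{1,3\}$ with $\xi_k\ne0$ and the $l\in\{2,4\}$ with $\eta_l\ne0$. Let $\mu$ be the largest number of disjoint adjacent pairs among the blocks $\{j\}$, $j\in J$. The number $\rho(f)$ is the rank of the map
\[
\ker\xi_1\oplus\ker\xi_3\longrightarrow V/\eta_2\oplus V/\eta_4
\]
induced by $A\otimes\mathrm{id}_V$, where $A$ is now generic. The source has rank $2s-|J\cap\{1,3\}|$. The kernel consists of those combinations of the vectors $(A^{-1}\otimes\mathrm{id}_V)\eta_l$, $l\in J$, that are killed by all $\xi_k$, $k\in J$. The matrix $\big((A^{-1})_{kl}\,\xi_k(\eta_l)\big)$ has algebraically independent entries at adjacent pairs and zeros elsewhere, so its rank is $\mu$. Therefore
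\[
\rho(f)=2s-|J|+\mu.
\]

The sign vector of $f$ is obtained from $\epsilon$ by erasing the odd $k$ with $\sigma_k=1$ and the even $l$ with $\sigma_l=0$. A block containing both $1$ and $3$ also contains $2$ or $4$, which is then positive and is not erased. The same holds for a block containing $2$ and $4$. So the blocks that disappear are exactly those in $J$. Erasing a maximal run of $L$ consecutive blocks removes $2\lceil L/2\rceil$ sign changes, and this run contributes $\lfloor L/2\rfloor$ to $\mu$. Hence
\[
r(f)=s-|J|+\mu.
\]
This also holds when all blocks disappear, since then $s=1$, $|J|=4$ and $\mu=2$. Subtracting gives $c(f)=s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inv}]
For a contraction, multiply the two formulas of Lemma \ref{lem:contract}. For a square move, each leg borders two side faces, so Lemma \ref{lem:cover} gives
\[
m(\C_d)\doteq\Big(\frac{x_f\Pi}{x_{f'}}\Big)^s\prod_\ell K_\ell^{\delta_\ell}\cdot m(\C'_d).
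\]
Multiply by $\det\K$ and apply Lemma \ref{lem:weight}.
\end{proof}

\begin{remark}\label{rem:quad}
By Lemmas \ref{lem:contract} and \ref{lem:cover}, the exponent $c(f)$ of a quadrilateral face is the rank of the sign vector obtained by combining its four neighbors. For the dP$3$ tiling of \cite{LMNT} this describes the whole covering monomial.
\end{remark}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Empty Castles}

\begin{lemma}\label{lem:empty}
Every vertex of positive rank lies on a face of positive rank.
\end{lemma}

\begin{proof}
By Remark \ref{rem:dual} it suffices to treat a black vertex $b$. Put $u=d-\lambda(b)$, which has sum $-1$. The sign vectors of the faces at $b$ are those of $u+\e_i$ for $i\in I(b)$. The set $N(b)$ of negative entries of $u$ has at least two elements, so $u$ has a positive entry.

Suppose that some positive block of $b$ contains no positive entry of $u$, and choose $i$ in this block. Then $i\in I(b)$ and $u_i=0$. The vector $u+\e_i$ has the same negative entries as $u$ and at least two positive blocks, as required.

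Otherwise $u$ itself has at least two blocks of each sign. Adding $\e_i$ destroys a block only if $\{i\}$ is a block with $u_i=-1$. If $u$ has at least three negative blocks, any $i\in I(b)$ will do. If it has two, there is at most one such index, because the negative entries sum to at most $-3$. Since $|I(b)|\ge2$, we can avoid it.
\end{proof}

Call a labeled tiling \textbf{separated} if the difference of the labels of any two distinct faces has exactly one positive block. In other words, its face labels are distinct and weakly separated. The first part of the next proof adapts the plabic tilings of Oh, Postnikov and Speyer \cite{OPS}.

\begin{lemma}\label{lem:sep}
A consistent brane tiling is separated. Contractions, their reverses, and square moves preserve this property.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_n$ be the vertices of a strictly convex polygon in counterclockwise order, and put $\Phi(X)=\sum_i\lambda_i(X)p_i$. Map the dual cell of each vertex $v$ of $\T$ onto the convex polygon with corners $\Phi(v)\pm p_i$, $i\in I(v)$, using $+$ for white and $-$ for black. These corners are the points $\Phi(g)$ for the faces $g$ at $v$, and they occur in counterclockwise order.

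The pieces fit together to an orientation-preserving map of the plane. The pulled-back metric is periodic and flat, and its cone angles at the dual vertices are positive multiples of $2\pi$. By the Gauss--Bonnet theorem on the torus, all these angles equal $2\pi$. The map is thus a local isometry from a complete surface to $\mathbb R^2$, hence a covering, hence injective. So distinct faces have distinct values of $\Phi$, for every choice of the $p_i$. In particular they have distinct labels.

Suppose that $u=\lambda(f)-\lambda(g)$ has at least two positive blocks. Cut the circle of indices at the ends of two positive blocks, and at a minimum of the partial sums of $u$ in each of the two resulting arcs. This gives four arcs on which the sums $U_1,\dots,U_4$ of $u$ alternate in sign. The points
\[
q_1=(|U_1|^{-1},0),\quad q_2=(0,|U_2|^{-1}),\quad q_3=(-|U_3|^{-1},0),\quad q_4=(0,-|U_4|^{-1})
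\]
form a convex quadrilateral with $\sum_jU_jq_j=0$. Place the $p_i$ of the $j$th arc on a very short convex curve through $q_j$, tangent to a line that meets the quadrilateral only at $q_j$. Then $\sum_iu_ip_i$ is small. A small translation of the first group makes it zero and preserves strict convexity. Now $\Phi(f)=\Phi(g)$, a contradiction.

Contractions and their reverses do not change face labels. Consider a square move at a face $f$ of a separated tiling, and take $d=\lambda(g)$ for a face $g\ne f$. The castle is empty by Lemma \ref{lem:empty}, so $\rho(f)=r(f)=0$. Lemma \ref{lem:cover} gives $s=0$ and $c'(f')=0$. As $V=0$, we have $\rho'(f')=0$, and so $r(f')=0$. Thus $\lambda(g)-\lambda(f')$ has exactly one positive block.
\end{proof}

\subsection{The Formula in the Plane}

We first prove a stronger statement, with independent variables for all faces of the plane. We use two facts about a cluster variable of a quiver with principal coefficients.
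\begin{itemize}
\item Its Laurent expansion has positive coefficients \cite{LS}.
\item It is a polynomial in the $y_f$ with exactly one term free of them, and this term has coefficient $1$ \cite[Theorem 1.7]{DWZ}.
\end{itemize}
Both apply here, since finitely many mutations involve only a finite part of the quiver.

\begin{theorem}\label{thm:plane}
Let $G$ be a separated labeled tiling, with independent initial variables $x_f$ and principal coefficients $y_f$. Let $G'$ be obtained from $G$ by finitely many moves. Let $z$ and $d$ be the cluster variable and the label of a face of $G'$. Then $(G,d)$ is balanced, its castle has a minimal cover, and \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:sep}, the chosen face of $G'$ has rank $-1$ and all its other faces have rank $0$. By Lemma \ref{lem:empty}, the castle of $(G',d)$ is empty. Its covering monomial is therefore $z$, and $Z(G',d)=z$. Applying Proposition \ref{prop:inv} to each move shows that $(G,d)$ is balanced and that $z\doteq m(\C_d)\det\K$.

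Expand the determinant by \eqref{eq:expand}, with $K_e=\nu_e/(x_fx_g)$. If $M$ and $M_0$ are related by \eqref{eq:height}, then \eqref{eq:kast} gives
\[
\prod_e\nu_e^{M(e)-M_0(e)}=\pm\prod_fy_f^{h(f)}.
\]
So distinct covers contribute distinct monomials in the $y_f$, and no two terms combine. By positivity, the term of $z$ coming from $M$ has coefficient $|D(M)|=t(M)$. Let $M_0$ be the cover that gives the term free of the $y_f$. Then the term of $M$ is $m(\C_d)\,t(M)\,x(M)\prod_fy_f^{h(f)}$. Since $z$ is a polynomial in the $y_f$, the cover $M_0$ is minimal.
\end{proof}

\subsection{Returning to the Torus}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider a toric mutation of $Q$ at $f$. Since $f$ lies on no loop, its lifts are pairwise nonadjacent, and the mutations at them commute. Since $f$ lies on no $2$-cycle, all arrows between $f$ and any given vertex of $Q$ point the same way. Hence mutating a periodic seed of $\tilde Q$ at all lifts of $f$ gives the lift of the mutated seed of $Q$.

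Each move has bounded range. So the variable and label at one face, after finitely many toric mutations, are already produced by finitely many moves in the plane. By Lemma \ref{lem:sep}, Theorem \ref{thm:plane} applies to these moves. It remains to identify the $x_f$, and the $y_f$, of faces that are translates of each other. By the separation formula \cite[Theorem 3.7]{FZ4}, the variable $z$ is the result of this substitution divided by the tropical sum of the monomials $y(M)$ with $t(M)\neq0$. That sum is $1$, since $y(M_0)=1$ and all exponents are nonnegative.
\end{proof}

\section{The dP3 Quiver and Other Hexagons}\label{sec:hex}

\subsection{Colors}

Let $n=6$, and call the vertices of rank one and two \textbf{single} and \textbf{double}. The sign vector of a double vertex is alternating and has no zeros. By \eqref{eq:incl}, adjacent double vertices have the same sign vector. So the edge between them acts as the identity of a lattice $V$, which is a root lattice of type $A_2$.

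Suppose that an edge $e$ of the castle joins a double vertex $v$ to a single vertex. By \eqref{eq:incl}, the sign vector of $e$ comes from that of $v$ by erasing exactly one entry $k$. We define the \textbf{color} of $e$ to be $k$ modulo $3$.

\begin{proof}[Proof of Theorem \ref{thm:hex}]
An edge of the castle between two vertices of rank one has $\phi_e=\pm1$. This settles $n\le5$, where all ranks are at most one.

Let $n=6$. For each negative index $k$ of a double vertex $v$, the difference of the blocks $\{k-1\}$ and $\{k+1\}$ spans a line in $V$. This line is also the kernel of the coefficient of $\{k+3\}$. We obtain one line for each color, and any two of them span $V$ over $\Z$. Let $e$ be a colored edge at $v$. If $v$ is white, $\phi_e$ is a surjection $V\to\Z$ whose kernel is the line of its color. If $v$ is black, $\phi_e$ is an isomorphism from $\Z$ onto that line.

Since all ranks are at most two, the components of $M$ are as stated. To compute $D(M)$ we may set $K_e=0$ outside $M$. The determinant then factors over the components, so we treat them one at a time.

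A single or doubled edge contributes $\pm1$. A cycle passes only through double vertices. Its determinant is $\pm(a\pm a')^2$, where $a$ and $a'$ are the products of alternate weights. The coefficient of $aa'$ is $\pm2$.

A path of length at least two has single ends and double interior vertices. Eliminate consecutive interior vertices in pairs by Schur complements, using the identity maps between them. Up to sign and the product of the weights, what remains is the determinant of two vectors, the determinant of two functionals, or the value of a functional on a vector. These come from the two end edges. In each case the result is $0$ if their colors agree and $\pm1$ otherwise.
\end{proof}

\begin{remark}\label{rem:seven}
The proof extends to every castle whose ranks are at most two, and hence to $n=7$. The colors at a double vertex are now its three pairs of opposite blocks. Edges of rank two carry these colors from one end to the other. An edge of rank one at a double vertex erases one block and takes its color there. If such an edge occurs twice in $M$, then $t(M)=0$. If it occurs once, cutting it into two pendant edges does not change $t(M)$. Paths then contribute as before. A cycle contributes the absolute value of the trace of its monodromy, which is $2$ if it fixes the colors and $1$ if it rotates them.
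\end{remark}

\subsection{An Example}

For the dP$3$ tiling of \cite{LMNT}, take indices modulo $6$. Translations shift the labels by the lattice generated by $\omega_i=\e_i+\e_{i+1}-\e_{i+3}-\e_{i+4}$. Up to translation, the faces have labels $\e_i$. The face $\e_i$ has white vertices $0$ and $\theta_i=\e_i-\e_{i+3}$, of degrees six and three, and black vertices $\e_{i-1}+\e_i$ and $\e_i+\e_{i+1}$.

Let $R=\e_1+\e_2+\e_3$. The three faces at $\theta_2$ have labels $R-\e_i-\e_j$, where $ij$ runs through the diagonals $13,35,15$ of a hexagon. The six faces around them correspond to its sides, and square moves correspond to flips. Four flips lead to the diagonals $24,46,26$, which shifts the set of labels of the tiling by $\theta_1$. Doing this twice produces a variable $z$ with label
\[
d=\e_5+\theta_1+\theta_3=(1,0,1,-1,1,-1).
\]
With all initial variables and coefficients equal to $1$, the Ptolemy relations give the value $3$ after the first round and $z=27$ after the second.

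The face $\e_2$ has rank two, and eight other faces have rank one. The castle has five double vertices. Two are white, namely $0$ and $\theta_2$. Three are black, namely $\beta_1=\e_1+\e_2$, $\beta_2=\e_2+\e_3$ and $\beta_3=R-\e_5$. The vertex $\theta_2$ is adjacent to all three $\beta_j$, and $0$ is adjacent to $\beta_1$ and $\beta_2$.

There are fourteen single vertices. The vertex $\omega_1$ is joined to $\beta_1$ and $\beta_3$ by edges of color $1$, and $\omega_2$ is joined to $\beta_2$ and $\beta_3$ by edges of color $0$. The other twelve form two wings of six vertices. Each wing has two edges of color $2$ to the vertex $0$. The first wing also has an edge of color $1$ to $\beta_1$, and the second has an edge of color $0$ to $\beta_2$.

A wing can be covered in one way on its own, and in three ways using an edge to $0$ together with its edge to $\beta_j$. Both wings cannot use the vertex $0$, as this would create a path with both ends of color $2$. The rest of the castle contributes $9$ if neither wing uses it and $3$ if one does. The total is $9+2\cdot3\cdot3=27$, as expected.

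One of these covers contains the boundary of the face $\e_2$ as a cycle and has multiplicity $2$. Distinct perfect matchings of a subgraph have distinct heights. So in the setting of Theorem \ref{thm:plane}, no subgraph of the dP$3$ tiling gives this variable through its perfect matchings alone.

\section{Further Questions}\label{sec:questions}

\begin{problem}
Find a subtraction-free rule for $t(M)$ when the castle has vertices of rank three or more. It would also be desirable to prove directly that all terms of $\det\K$ have the same sign. Our proof takes this from \cite{LS}.
\end{problem}

\begin{problem}
Our labels are defined only along toric mutation sequences. Are the remaining cluster variables of dP$3$ also determinants of operators like $\K$, for other choices of lattices and maps?
\end{problem}

\begin{problem}
Theorem \ref{thm:main} does not use or verify the algorithms of \cite{EF}. How do mixed castles compare with the shadows constructed there, particularly at vertices of rank at least two?
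\end{problem}

\begin{problem}
Limit shapes for the graphs of \cite{BBG} are known. What does a random mixed dimer cover of a large castle look like where the rank changes?
\end{problem}

\end{document}
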